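\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\varOmega}
\newcommand{\spd}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\case}[1]{\par\medskip\textit{Case }$#1$.\quad}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title[A sharp existence theorem]{A sharp existence theorem for convex hypersurfaces of prescribed curvature between barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
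We determine the curvature functions $F$ of class $(K^*)$ for which two barriers in an arbitrary Riemannian manifold always enclose a closed, strictly convex hypersurface with $F=f(x,\nu)$. This is the case if and only if $\int_0^1\omega=\infty$, where $F(r,\omega(r),r^{-1},\dots,r^{-1})=1$. Neither a Gaussian coordinate system nor a strictly convex function is then needed. For surfaces the condition always holds.

For the remaining $F$, among them the Gaussian curvature in dimensions $n\ge3$, there are counterexamples with constant $f$ in spherical shells. However, the barriers still yield a convex viscosity solution which is regular outside a closed null set, and regular everywhere if a strictly convex function exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{cg:general} Gerhardt considered the problem
\begin{equation}\label{E:main}
F|_M=f(x,\nu)
\end{equation}
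for a closed, strictly convex hypersurface $M$ with normal $\nu$ in a smooth Riemannian manifold $N=N^{n+1}$, $n\ge2$. Here $F$ is a function of the principal curvatures which belongs to the class $(K^*)$. This class contains the Gaussian curvature $K$, and its definition is recalled in Section~\ref{S:2}. We extend $F$ by zero outside the positive cone $\varGamma_+$, and we fix $0<\al<1$.

Let $\Om\subset N$ be open, connected and precompact, such that $\bar\Om$ is a manifold whose boundary consists of two disjoint, closed, connected hypersurfaces $M_1$, $M_2$ of class $C^{6,\al}$. The normal of $M_1$ is to point into $\Om$ and that of $M_2$ out of $\Om$. We say that $\Om$ is \emph{bounded by barriers} for $(F,f)$, where $f>0$, if
\begin{equation}
F|_{M_1}\le f,\qquad F|_{M_2}\ge f.
\end{equation}
Thus $M_2$ is strictly convex, while $M_1$ need not be. A closed, connected, embedded hypersurface $M\subset\bar\Om$ is called \emph{separating} if it is homologous to $M_2$ in $\bar\Om$ modulo $2$.

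According to \cite[Theorem 1.1]{cg:general}, problem \eqref{E:main} has a separating solution under two further hypotheses: $\bar\Om$ is covered by a normal Gaussian coordinate system in which the barriers are graphs, and there is a strictly convex function $\chi\in C^2(\bar\Om)$. That theorem extends \cite[Theorem 3.8.1]{cg:cp}, where the sectional curvatures are non-positive. For $f=f(x)$ the problem goes back to \cite{cg96,cg97}, and both hypotheses are also present in the result for general concave $F$ in \cite{cg:estimates}. Later work on right-hand sides depending on the normal, such as \cite{grw,yan}, treats the elementary symmetric polynomials in Euclidean space, and the Plateau problem for convex curvature functions is solved in \cite{smith} in Hadamard manifolds. Strictly convex functions are available in both settings.

We shall show that the first hypothesis is always superfluous, and we shall find all $F\in(K^*)$ for which the second one is. Define $\omega(r)>0$, for $r>0$, by
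\begin{equation}\label{E:omega}
F(r,\omega(r),r^{-1},\dots,r^{-1})=1,
\end{equation}
where the entry $r^{-1}$ occurs $n-2$ times. The decisive condition is
\begin{equation}\label{E:div}
\int_0^1\omega(r)\,dr=\infty.
\end{equation}

\begin{thm}\label{T:1}
Let $N$ be a Riemannian manifold, $F\in(K^*)$ of class $C^{5,\al}(\varGamma_+)$, $0<f\in C^5(T(\bar\Om))$, and let $\Om$ be bounded by barriers for $(F,f)$. Then \eqref{E:main} has a strictly convex, separating solution $M\subset\bar\Om$ of class $C^{6,\al}$ in each of the following two cases:
\begin{enumerate}
\item[(i)] $F$ satisfies \eqref{E:div};
\item[(ii)] there is a strictly convex function $\chi\in C^2(\bar\Om)$.
\end{enumerate}
\end{thm}

Condition \eqref{E:div} cannot be weakened, even if all hypotheses of \cite[Theorem 1.1]{cg:general} other than the existence of $\chi$ are retained.

\begin{thm}\label{T:2}
Suppose that $F\in(K^*)$ does not satisfy \eqref{E:div}. Then there are a smooth metric $ds^2+g_s$ on $\bar\Om=[1,6]\times S^n$ and a constant $f>0$ such that $M_1=\{s=1\}$ and $M_2=\{s=6\}$ are strictly convex,
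\begin{equation}
F|_{M_1}<f<F|_{M_2},
\end{equation}
and \eqref{E:main} has no separating solution of class $C^2$ in $\bar\Om$.
\end{thm}

If $n=2$, every $F\in(K^*)$ satisfies \eqref{E:div}. In any dimension the functions
\begin{equation}\label{E:Pa}
P_a=K^{a/n}\Big(\sum_i\ka_i^{-1}\Big)^{a-1},\qquad 0<a\le1,
\end{equation}
are of class $(K^*)$, and they satisfy \eqref{E:div} exactly when $a\le n/(2n-2)$, see Remark~\ref{R:ex}. In particular, barriers alone suffice for the Gaussian curvature if and only if $n=2$.

When \eqref{E:div} fails, only the regularity of the solution is lost. Let $M$ be a Lipschitz hypersurface which locally bounds a convex set. We call $M$ a \emph{convex viscosity solution} of \eqref{E:main} if every $C^2$-hypersurface touching $M$ from the convex side satisfies $F\ge f$ at the point of contact, and every one touching from the other side satisfies $F\le f$ there. All normals point away from the convex side.

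\begin{thm}\label{T:3}
Let $N$, $F$, $f$ and $\Om$ be as in Theorem~\ref{T:1}, but assume neither \textup{(i)} nor \textup{(ii)}. Then \eqref{E:main} has a separating convex viscosity solution $M\subset\bar\Om$ which is a strictly convex solution of class $C^{6,\al}$ outside a closed set $\varSigma\subset M$ of $n$-dimensional measure zero. If a $C^2$-function $\chi$ is strictly convex near a point $x\in\varSigma$, then $\chi|_\varSigma$ does not have a local maximum at $x$.
\end{thm}

The proof of Theorem~\ref{T:1} has two parts. The first is an interior curvature estimate under condition \eqref{E:div}, Theorem~\ref{T:int}. Its prototype is Heinz's estimate for the two-dimensional Monge--Amp\`ere equation \cite{heinz}, which fails in higher dimensions by Pogorelov's example \cite{pog}. See also \cite{labourie} for convex surfaces in $3$-manifolds, Lu \cite{lu} for the corresponding dichotomy for Hessian quotients in $\R^n$, and \cite{wang} for a curvature quotient. We combine a Jacobi inequality with a test function containing the support function, an idea taken from the work on the scalar curvature and $\sigma_2$ equations \cite{gq,sy}. Condition \eqref{E:div} is used to bound the support function from below, and again to absorb the error terms caused by the curvature of $N$.

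In the second part we shrink the upper barrier as far as possible and construct coordinates near the limit. In these coordinates we solve an auxiliary problem with an artificial lower barrier, using Gerhardt's device \cite{cg:general} of a particular solution which is forced to be unique. The minimality of the limit then shows that the original equation has been solved.

\section{Curvature functions}\label{S:2}

\begin{definition}[{\cite[Definitions 1.3 and 1.6]{cg:lorentz}}]
Let $F\in C^{2,\al}(\varGamma_+)\cap C^0(\bar\varGamma_+)$ be symmetric and homogeneous of positive degree, with $\partial F/\partial\ka_i>0$ in $\varGamma_+$ and $F=0$ on $\partial\varGamma_+$. Regard $\hat F=\log F$ as a function of a positive definite matrix $(h_{ij})$ with inverse $(\tilde h^{ij})$ and trace $H$. Then $F\in(K^*)$ if
\begin{equation}\label{E:K}
\hat F^{ij,kl}\eta_{ij}\eta_{kl}\le-\hat F^{ik}\tilde h^{jl}\eta_{ij}\eta_{kl}
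\end{equation}
for all symmetric $(\eta_{ij})$, and if there is $\e_0>0$ such that
\begin{equation}\label{E:Kstar}
\hat F^{ij}h_{ik}h^k_j\ge\e_0H.
\end{equation}
\end{definition}

Raising $F$ and $f$ to a positive power changes neither the problem nor $\omega$. We therefore assume from now on that $F$ has degree $1$. The principal curvatures of a hypersurface are labelled such that $\ka_1\le\dots\le\ka_n$.

\begin{lem}\label{L:G}
The function $G(t)=\log F(e^{t_1},\dots,e^{t_n})$ is symmetric and concave, and its partial derivatives satisfy
\begin{equation}\label{E:Gi}
\e_0\le G_i\le1,\qquad\sum_iG_i=1.
\end{equation}
\end{lem}

\begin{proof}
The concavity is \eqref{E:K} for diagonal matrices. The $G_i$ are positive and have sum $1$ by homogeneity. Inequality \eqref{E:Kstar} reads $\sum_jG_j\ka_j\ge\e_0\sum_j\ka_j$. Let $t_i\to\infty$ with the other variables fixed; then $\liminf G_i\ge\e_0$. Since $G_i$ is non-increasing in $t_i$, the lemma follows.
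\end{proof}

Consequently,
\begin{equation}\label{E:scale}
\lambda F(\ka)\le F(\ka_1,\dots,\lambda\ka_i,\dots,\ka_n)\le\lambda^{\e_0}F(\ka),\qquad0<\lambda\le1.
\end{equation}
Hence $\omega$ is well defined and of class $C^2$, and for $0<a\le1$
\begin{equation}\label{E:inv}
F(r,y,r^{-1},\dots,r^{-1})\ge a\quad\Longrightarrow\quad y\ge a^{1/\e_0}\omega(r).
\end{equation}

\begin{lem}\label{L:p}
Assume \eqref{E:div}. Then there is a non-increasing function $p\in C^1([0,\infty))$, $0<p\le1$, such that
\begin{equation}\label{E:p1}
p(-\log r)\le Cr\omega(r),\qquad0<r\le1,
\end{equation}
and, as $t\to\infty$,
\begin{equation}\label{E:p2}
\frac{p'(t)}{p(t)}\to0,\qquad\varTheta(t):=1+\int_0^tp\to\infty.
\end{equation}
In particular, $p(t)\ge ce^{-t/2}$ with $c>0$.
\end{lem}

\begin{proof}
The function $q(t)=\log(e^{-t}\omega(e^{-t}))$ is determined by
\[
G(-t,t+q(t),t,\dots,t)=0.
\]
Its epigraph is convex by Lemma~\ref{L:G}, and \eqref{E:div} says that $\int_0^\infty e^q=\infty$. If $q$ is bounded from below on $[0,\infty)$, take $p=1$. Otherwise $q'$ is negative and non-decreasing, and its limit must be $0$. Then take $p=e^{q-q(0)}$.
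\end{proof}

\begin{lem}\label{L:alg}
Assume \eqref{E:div}, and let $c_0>0$, $s\ge1$. There is $c>0$ such that, if $0<\ka_1\le\dots\le\ka_n$, $F(\ka)\ge c_0$, $\ka_1\ka_n\le s$ and $\ka_n\ge c^{-1}$, then
\begin{equation}
\ka_2\ge c\sqrt{\ka_n},\qquad\ka_1\ka_2\ge c\,p(\log\ka_n).
\end{equation}
\end{lem}

\begin{proof}
Set $r=\ka_n^{-1}$. Since $\ka_1\le sr$, we have $c_0\le sF(r,\ka_2,r^{-1},\dots,r^{-1})$. By \eqref{E:inv} and \eqref{E:p1},
\[
\ka_2\ge c\,\ka_n\,p(\log\ka_n).
\]
This proves the first inequality, and also the second one if $\ka_1\ge r$. Otherwise $\ka_1<r<\ka_2$ for large $\ka_n$. The point $(\log r,\log(\ka_1\ka_2/r))$ then lies on the segment joining $(\log\ka_1,\log\ka_2)$ and $(\log\ka_2,\log\ka_1)$. As $G$ is symmetric and concave,
\[
c_0\le F(\ka_1,\ka_2,r^{-1},\dots,r^{-1})\le F(r,\ka_1\ka_2/r,r^{-1},\dots,r^{-1}),
\]
and we apply \eqref{E:inv} and \eqref{E:p1} again.
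\end{proof}

\begin{rem}\label{R:ex}
Let $m(r)=F(r,r^{-1},\dots,r^{-1})$, $0<r\le1$. If $m$ is bounded, then $\omega\ge c/r$ by \eqref{E:scale}, and \eqref{E:div} holds. This is always so for $n=2$, since then $m\le F(1,1)$ by Lemma~\ref{L:G}. If $m\ge cr^{-\delta}$ for some $\delta>0$, then $\omega\le Cr^{\delta-1}$, and \eqref{E:div} fails. The functions $P_a$ in \eqref{E:Pa} belong to $(K^*)$ by \cite[Proposition 1.9]{cg:lorentz}, and for them $m(r)$ is comparable to $r^{1-a(2n-2)/n}$.
\end{rem}

Every $F\in(K^*)$ is an increasing limit of functions satisfying \eqref{E:div}.

\begin{lem}\label{L:approx}
Let $P=P_{1/2}$. The functions
\begin{equation}
F^{(k)}=(F^{-1}+k^{-1}P^{-1})^{-1},\qquad k\ge1,
\end{equation}
belong to $(K^*)$, with $\e_0$ independent of $k$, and satisfy \eqref{E:div}. Extended by zero, they increase to $F$ locally uniformly in $\R^n$.
\end{lem}

\begin{proof}
With $\lambda=F^{(k)}/F\in(0,1)$, the derivatives with respect to $(h_{ij})$ are
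\begin{align*}
d\hat F^{(k)}&=\lambda\,d\hat F+(1-\lambda)\,d\hat P,\\
d^2\hat F^{(k)}&=\lambda\,d^2\hat F+(1-\lambda)\,d^2\hat P-\lambda(1-\lambda)(d\hat F-d\hat P)^2.
\end{align*}
So \eqref{E:K} and \eqref{E:Kstar} are inherited from $F$ and $P$. Since $F^{(k)}\le kP$, Remark~\ref{R:ex} gives \eqref{E:div}. The convergence is locally uniform by Dini's theorem.
\end{proof}

\section{The curvature estimates}\label{S:3}

We fix a compact set $\mathcal A\subset N$, a smooth vector field $\xi$ with compact support, and constants $\theta>0$ and $0<\rho\le1$. The radius $\rho$ is supposed to be so small that the geodesic balls $B_r(x)$, $x\in\mathcal A$, $r\le3\rho$, are precompact, strongly convex, and normal neighbourhoods of each of their points. A subset of such a ball is called convex if it contains the shortest geodesic between any two of its points.

Throughout this section $M$ is a strictly convex $C^4$-solution of \eqref{E:main}, contained in the $\rho$-neighbourhood of $\mathcal A$, such that
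\begin{equation}\label{E:trans}
v:=\spd\xi\nu\ge\theta.
\end{equation}
The \emph{data} are $N$, $\mathcal A$, $\xi$, $\theta$, $\rho$, $F$, and a bound along $M$ for $\log f$ and its first two derivatives on the unit tangent bundle. The positive constants $c$, $C$ and the symbol $O$ depend only on the data, unless stated otherwise.

\begin{thm}\label{T:int}
Assume \eqref{E:div}. Let $x_0\in M\cap\mathcal A$, and suppose that $M\cap B_\rho(x_0)$ is the relative boundary of a relatively closed convex domain $D\subset B_\rho(x_0)$ with outer normal $\nu$. Then
\begin{equation}
\ka_n(x_0)\le C,
\end{equation}
where $C$ depends only on the data.
\end{thm}

We compute in an orthonormal frame $(e_i)$ which diagonalizes the second fundamental form $h_{ij}=\spd{\bar\nabla_{e_i}\nu}{e_j}$ at the point in question. Then $\hat F^{ij}$ is diagonal with entries $a_i=G_i/\ka_i$, and \eqref{E:Gi} gives
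\begin{equation}\label{E:ai}
\sum_ia_i\ka_i=1,\qquad\frac{\e_0}{\ka_1}\le\sum_ia_i\le\frac1{\ka_1},\qquad\e_0\ka_n\le\sum_ia_i\ka_i^2\le\ka_n.
\end{equation}
Note that $\ka_1\le C$, since $F\ge\ka_1F(1,\dots,1)$. We set
\[
T=\ka_n+\ka_1^{-1}\ge2.
\]

Let $\varphi=\log f(x,\nu)$, regarded as a function on $M$, and let the tangent vector $V$ be the gradient of $\log f$ with respect to the unit vector $\nu$. By the Codazzi equation, $h_{ij;k}-h_{ik;j}=O(1)$. Differentiating $\hat F=\varphi$ and using the Weingarten equation, we find
\begin{align}
\sum_ia_ih_{ii;k}=\varphi_k&=V^k\ka_k+O(1)\qquad\text{for each }k,\label{E:d1}\\
\Delta\varphi&=\sum_kV^kH_k+O((1+\ka_n)^2).\label{E:d2}
\end{align}
For functions $w$ on $M$ define
\[
Lw=\sum_ia_iw_{;ii}-\sum_kV^kw_k,\qquad\norm{\nabla w}^2=\sum_ia_iw_i^2.
\]

\begin{lem}\label{L:jacobi}
The function $b=\log(H+n)$ satisfies
\begin{equation}\label{E:jacobi}
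Lb\ge\tfrac12\e_0\norm{\nabla b}^2-CT.
\end{equation}
\end{lem}

\begin{proof}
The Codazzi, Gau{\ss} and Ricci identities give
\[
h_{kk;ii}=h_{ii;kk}+\ka_i\ka_k(\ka_k-\ka_i)+O(1+\ka_n).
\]
We multiply by $a_i$, sum over $i$ and $k$, and use the twice differentiated equation. In view of \eqref{E:K}, \eqref{E:ai} and \eqref{E:d2} we obtain
\begin{equation}\label{E:LH}
LH\ge Q-C(H+n)T,\qquad Q=\sum_{i,j,k}\frac{a_i}{\ka_j}h_{ij;k}^2.
\end{equation}
In $Q$ we keep three disjoint groups of terms: those with $k=j$, those with $k=i\ne j$, and those with $i=j\ne k$. After renaming indices,
\[
Q\ge\sum_{i,j}\frac{a_i}{\ka_j}h_{ij;j}^2+\sum_{i\ne j}\frac{a_j}{\ka_i}h_{ij;j}^2+\sum_i\sum_{j\ne i}G_j\Big(\frac{h_{jj;i}}{\ka_j}\Big)^2.
\]
In the second sum $a_j/\ka_i\ge\e_0a_i/\ka_j$. For the third sum, Schwarz's inequality and \eqref{E:d1} yield
\[
\sum_{j\ne i}G_j\Big(\frac{h_{jj;i}}{\ka_j}\Big)^2\ge(\varphi_i-a_ih_{ii;i})^2\ge\frac{\e_0}2\frac{a_i}{\ka_i}h_{ii;i}^2-\varphi_i^2.
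\]
We now replace the denominators $\ka_j$ by $1+\ka_j$ and use, for $i\ne j$,
\[
(1+\e_0)h_{ij;j}^2\ge(1+\tfrac12\e_0)h_{jj;i}^2-C.
\]
It follows that
\[
Q+C(H+n)T\ge(1+\tfrac12\e_0)\sum_{i,j}\frac{a_ih_{jj;i}^2}{1+\ka_j}\ge(1+\tfrac12\e_0)\frac{\norm{\nabla H}^2}{H+n}.
\]
Together with \eqref{E:LH} this proves \eqref{E:jacobi}.
\end{proof}

Let $d=\dist(\cdot,x_0)$, $x_0\in\mathcal A$. In $B_\rho(x_0)$ we define
\[
X=\tfrac12\bar\nabla d^2,\qquad\sigma=\spd X\nu.
\]
Under the assumptions of Theorem~\ref{T:int} we have $\sigma\ge0$, since the geodesics from $x_0$ to the points of $M\cap B_\rho(x_0)$ lie in $D$. For a vector field $Y$ we write $Y_i=\spd Y{e_i}$.

\begin{lem}
There holds
\begin{equation}\label{E:v}
v_i=\ka_i\xi_i+O(1),\qquad-Lv\ge\theta\e_0\ka_n-C\ka_1^{-1},
\end{equation}
and, wherever $\sigma\ge0$,
\begin{equation}\label{E:sigma}
\sigma_i=\ka_iX_i+O(1),\qquad L\sigma\le C+\frac C{\ka_2}+\frac C{\ka_1}\Big(\sigma+\sum_{k\ge2}\abs{X_k}\Big).
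\end{equation}
\end{lem}

\begin{proof}
For $w=\spd Y\nu$ we have $w_i=\ka_iY_i+\spd{\bar\nabla_{e_i}Y}\nu$ and
\[
w_{;ii}=\spd{\bar\nabla^2_{e_i,e_i}Y}\nu+\ka_i\big(2\spd{\bar\nabla_{e_i}Y}{e_i}-\spd{\bar\nabla_\nu Y}\nu\big)+\sum_kh_{ik;i}Y_k-\ka_i^2w.
\]
The difference $h_{ik;i}-h_{ii;k}$ is bounded and vanishes for $k=i$. By \eqref{E:d1} the terms $V^k\ka_kY_k$ cancel in $Lw$, so that
\begin{equation}\label{E:Y}
\Big|Lw+w\sum_ia_i\ka_i^2\Big|\le\sum_ia_i\Big(\abs{\bar\nabla^2_{e_i,e_i}Y}+C\sum_{k\ne i}\abs{Y_k}\Big)+C(\abs Y+\abs{\bar\nabla Y}).
\end{equation}
Choosing $Y=\xi$ gives \eqref{E:v}.

Next, $\bar\nabla^2X$ vanishes at $x_0$, hence $\abs{\bar\nabla^2X}\le C\abs X$. Moreover $\bar\nabla^2_{e,e}X=0$ if $e$ is parallel to $X$, because $X=t\dot\gamma$ along the geodesics $\gamma(t)$ issuing from $x_0$. For every unit vector $e$ we infer
\[
\abs{\bar\nabla^2_{e,e}X}\le C\abs X\sin\angle(e,X)=C\abs{X-\spd Xee}.
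\]
We use this for the term $i=1$ in \eqref{E:Y} with $Y=X$. The terms with $i\ge2$ are at most $C/\ka_2$, and \eqref{E:sigma} follows.
\end{proof}

For a function $\chi$ on $N$ the Gau{\ss} formula gives
\begin{equation}\label{E:chi}
L\chi\ge\sum_ia_i\bar\nabla^2\chi(e_i,e_i)-C\abs{\bar\nabla\chi}.
\end{equation}

The next lemma is a quantitative form of strict convexity. For the Gaussian curvature of surfaces in $\R^3$ this property goes back to Alexandrov \cite{alex}. The comparison function is modelled on the Lipschitz singular solutions of the Monge--Amp\`ere equation, cf.\ \cite{caff}.

\begin{lem}\label{L:strict}
Under the assumptions of Theorem~\ref{T:int}, let $0<R\le\rho/2$. Then there is $\delta>0$, depending only on $R$ and the data, such that
\begin{equation}
\sigma\ge\delta\qquad\text{on }M\cap\partial B_R(x_0).
\end{equation}
\end{lem}

\begin{proof}
In this proof the constants may depend on $R$. Let $y\in M\cap\partial B_R(x_0)$. We may assume that $\sigma(y)$ is small. Let $\gamma$ be the unit speed geodesic with $\gamma(0)=y$ and $\gamma(R)=x_0$. Then $\spd{\dot\gamma(0)}\nu=-\sigma(y)/R$, so by \eqref{E:trans} the angle between $\xi(y)$ and the line spanned by $\dot\gamma(0)$ is bounded from below.

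After a linear change of Fermi coordinates along $\gamma$ we obtain coordinates $(t,x',z)\in\R\times\R^{n-1}\times\R$ such that $\gamma(t)=(t,0,0)$, $\partial_z=\xi$ at $y$, and all Christoffel symbols vanish on $\gamma$. The metric, its inverse and its derivatives are uniformly bounded in these coordinates. In a box of uniform size around $y$ we have $\spd{\partial_z}\nu\ge\theta/2$ on $M$. There each $z$-line meets $M$ at most once, and it leaves $D$ when it does. By the implicit function theorem there are uniform constants $\tau,\ell>0$, $2\tau\le R$, such that over the set $\{0\le t\le2\tau,\ r:=\abs{x'}\le\tau\}$ the part of $D$ in the box is given by
\[
z\le-u(t,x'),\qquad u(0)=0,\qquad\abs{\partial u}\le\ell.
\]
In the parameters $(t,x')$ the second fundamental form of $M$ is
\begin{equation}\label{E:hu}
h_{ij}=\spd{\partial_z}\nu\,\partial_i\partial_ju+O(r+\abs u).
\end{equation}

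The function $U(t)=-u(t,0)$ is non-negative, since $\gamma([0,R])\subset D$. Moreover $U(0)=0$ and $U'(0)\le C\sigma(y)$, and \eqref{E:hu} together with $h_{ij}>0$ gives $U''\le CU$. By Gronwall's lemma,
\begin{equation}
\e:=\max_{[0,2\tau]}U\le C\sigma(y).
\end{equation}
It remains to bound $\e$ from below. Note that $\abs u\le\ell r+\e$.

Let $\lambda>0$ be a small constant, to be fixed at the end. By Lemma~\ref{L:p} we can choose $0<r_0\le\tau$ with $r\le\lambda p(-\log r)/r$ for $r\le r_0$. Define $\beta$ on $[0,r_0]$ by
\begin{equation}
\beta''(r)=\lambda\,\frac{p(-\log r)}r,\qquad\beta(0)=0,\qquad\beta(r_0)=\ell r_0.
\end{equation}
This is possible because $\beta'=\mathrm{const}-\lambda\varTheta(-\log r)$ is integrable. By \eqref{E:p2}, $\beta(r)/r\to-\infty$ as $r\to0$. Hence there are $0<r_2<r_1<r_0$ such that
\[
\beta(r_1)\le-(\ell+1)r_1,\qquad\ell r-\beta(r)<\tfrac12r_1\quad\text{for }r\le r_2.
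\]
We claim that $\e>r_2/4$. Suppose not, set
\[
w=\beta(r)+(2\ell+1)\tau^{-2}(t-\tau)^2r,
\]
and consider a point where $u-w$ attains its maximum over $\{0\le t\le2\tau,\ r\le r_0\}$.

Evaluating at $t=\tau$, $r=r_1$, we see that the maximum is at least $r_1-\e$. At the maximum point we therefore have $\ell r-\beta(r)\ge r_1-2\e\ge r_1/2$, and so $r_2<r<r_0$. Furthermore $0<t<2\tau$, for otherwise replacing $t$ by $\tau$ would increase $u-w$ by at least $r-2\e>0$. Thus the maximum is interior, and $\partial u=\partial w$, $\partial^2u\le\partial^2w$ there. In particular $\abs{\partial_rw}\le\ell$.

The error term in \eqref{E:hu} is $O(r)$ at this point. In a Euclidean orthonormal basis beginning with $\partial_t$, $\partial_r$, the diagonal entries of $(h_{ij})$ are consequently bounded by
\[
Cr,\quad C\beta''(r),\quad Cr^{-1},\ \dots,\ Cr^{-1}.
\]
A positive definite matrix is at most $n$ times its diagonal part, and the induced metric is uniformly equivalent to the Euclidean one. Using \eqref{E:p1} and \eqref{E:scale} we conclude
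\[
c\le F|_M\le CF(r,\beta''(r),r^{-1},\dots,r^{-1})\le C\lambda^{\e_0},
\]
with constants independent of $\lambda$. This is a contradiction if $\lambda$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:int}]
Let $\mu\ge1$ be a constant to be chosen in terms of the data. Take $R\le\rho/2$ such that $\mu R\le1$ and $\bar\nabla^2d^2\ge\bar g$ in $B_R(x_0)$. On $M\cap\bar B_R(x_0)$ set
\[
\phi=1+\sup\abs\xi-v+\tfrac12\mu d^2.
\]
Then $1\le\phi\le C_0:=2+2\sup\abs\xi$, and by \eqref{E:v} and \eqref{E:chi}
\begin{equation}\label{E:phi}
L\phi\ge\theta\e_0\ka_n+(\tfrac12\e_0\mu-C)\ka_1^{-1}.
\end{equation}
With $\delta$ from Lemma~\ref{L:strict} let
\[
\varLambda=2C_0/\delta,\qquad\eta=\phi-\varLambda\sigma,\qquad W=\eta\,\varTheta(b).
\]
In this proof $C$ is independent of $\mu$ and $\varLambda$.

Since $\eta(x_0)\ge1$ and $\eta<0$ on $M\cap\partial B_R(x_0)$, the function $W$ attains a positive maximum at an interior point $x_1$. There $0<\eta\le C_0$ and $\varLambda\sigma\le C_0$. As
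\[
\varTheta(b(x_0))\le C_0\varTheta(b(x_1))
\]
and $\varTheta$ is increasing and unbounded, it suffices to bound $\ka_n(x_1)$. We work at $x_1$ and suppose that $\ka_n$ is large in terms of $\mu$, $\varLambda$ and the data. The functions $p$ and $\varTheta$ are evaluated at $b$.

We have $\eta p\nabla b=-\varTheta\nabla\eta$, and Lemma~\ref{L:jacobi} gives
\[
0\ge LW\ge\varTheta L\eta+\eta p\Big(\frac{\e_0}2+\frac{p'}p-\frac{2p}\varTheta\Big)\norm{\nabla b}^2-CT.
\]
By \eqref{E:p2} the bracket is at least $\e_0/4$. Hence
\begin{equation}\label{E:max}
0\ge L\eta+\frac{\e_0}{4C_0}\frac\varTheta p\norm{\nabla\eta}^2-\frac{CT}\varTheta.
\end{equation}
We claim that
\begin{equation}\label{E:claim}
\varLambda L\sigma\le\tfrac12\theta\e_0\ka_n+\frac C{\ka_1}+\frac{C_\varLambda}p\norm{\nabla\eta}^2,
\end{equation}
where only $C_\varLambda$ depends on $\varLambda$. We distinguish two cases, according to a constant $s=s(\varLambda)\ge1$.

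\case1 Suppose that $\ka_1\ka_n>s$. By \eqref{E:sigma},
\[
\varLambda L\sigma\le C\varLambda\ka_1^{-1}\le C\varLambda s^{-1}\ka_n,
\]
and \eqref{E:claim} holds if $s$ is chosen large.

\case2 Suppose that $\ka_1\ka_n\le s$. By Lemma~\ref{L:alg} we may assume $\ka_2\ge1+\varLambda$. From \eqref{E:v} and \eqref{E:sigma} we get
\[
\eta_i=-\ka_i(\xi_i+\varLambda X_i)+O(1+\varLambda),
\]
and therefore, for $i\ge2$,
\[
\varLambda\abs{X_i}\le C+\frac{\eta_i^2}{\ka_i^2}\le C+\frac{\norm{\nabla\eta}^2}{\e_0\ka_2}.
\]
Inserting this and $\varLambda\sigma\le C_0$ in \eqref{E:sigma} yields
\[
\varLambda L\sigma\le C\varLambda+\frac C{\ka_1}+\frac C{\ka_1\ka_2}\norm{\nabla\eta}^2.
\]
By Lemma~\ref{L:alg}, $\ka_1\ka_2\ge c(s)p(\log\ka_n)\ge c(s)p(b)$. Since $\ka_n$ is large, \eqref{E:claim} follows.

\medskip
Now fix $\mu$ such that $\e_0\mu/2$ exceeds the sum of the constants $C$ in \eqref{E:phi} and \eqref{E:claim} by at least $1$. Then \eqref{E:max} becomes
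\[
0\ge\tfrac12\theta\e_0\ka_n+\ka_1^{-1}-\frac{CT}\varTheta+\Big(\frac{\e_0\varTheta}{4C_0}-C_\varLambda\Big)\frac{\norm{\nabla\eta}^2}p.
\]
This is impossible if $\varTheta(b)$ is large. Thus $\ka_n(x_1)$ is bounded.
\end{proof}

Without \eqref{E:div} there is still an estimate of Pogorelov type. It localizes the one in \cite[Section 4]{cg:general}.

\begin{lem}\label{L:pog}
Let $M$ be closed, $B\subset N$ a precompact open ball, and $\chi\in C^2(\bar B)$ strictly convex. If $\ka_n\le\bar\ka$ on $M\cap\partial B\cap\{\chi\ge0\}$, then
\begin{equation}
\chi^m\ka_n\le C\qquad\text{on }M\cap B\cap\{\chi>0\}.
\end{equation}
The constants $m$ and $C$ depend on $\chi$, $\bar\ka$ and the data, but on $F$ only through $\e_0$ and a positive lower bound for $F(1,\dots,1)$.
\end{lem}

\begin{proof}
The constants in \eqref{E:jacobi}, \eqref{E:v} and \eqref{E:chi} depend on $F$ only in the way stated, and $L\chi\ge c\ka_1^{-1}-C$. Choosing first $\lambda$ and then $\mu$ large, we find for $\phi=-\lambda v+\mu\chi$
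\[
L(b+\phi)\ge\tfrac12\e_0\norm{\nabla b}^2+2T-C,\qquad\norm{\nabla\phi}^2\le CT.
\]
Consider a maximum point of $W=b+\phi+m\log\chi$ on $M\cap\bar B\cap\{\chi>0\}$. If it lies on $\partial B$, then $W\le C$. Otherwise, for $m\ge1$ large and fixed,
\[
m\chi^{-2}\norm{\nabla\chi}^2=m^{-1}\norm{\nabla(b+\phi)}^2\le\tfrac12\e_0\norm{\nabla b}^2+T
\]
at this point, so that $0\ge LW\ge T-C-Cm\chi^{-1}$. Hence $\chi T\le C$ there, and again $W\le C$.
\end{proof}

\section{The existence theorem}\label{S:4}

Let $N$, $F$, $f$ and $\Om$ be as in Theorem~\ref{T:3}. We extend $f$ to a positive $C^5$-function on the unit tangent bundle of $N$. We shall often use the following observation: if two hypersurfaces touch and have the same normal at the point of contact, then the value of $F$ on the inner one is at least that on the outer one, while the values of $f$ agree.

\begin{lem}\label{L:push}
Let $M$ be a closed, connected $C^{6,\al}$-hypersurface with normal $\nu$ which is not a solution of \eqref{E:main}. If $F|_M\ge f$, then an arbitrarily small deformation, moving all points to the side of $-\nu$, produces a $C^{6,\al}$-hypersurface with $F>f$. If $F|_M\le f$, a deformation to the side of $\nu$ produces one with $F<f$.
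\end{lem}

\begin{proof}
The set $Z=\{F=f\}$ is a compact proper subset of $M$, and $M$ is strictly convex near $Z$. Moving the critical points of a Morse function by a diffeomorphism, we find $\psi\in C^{6,\al}(M)$ without critical points in $Z$. Let $Y$ be a smooth vector field with $\spd Y\nu>0$, and let $x\in M$ flow along $Y$ for the time $\mp te^{\lambda\psi(x)}$. Near $Z$,
\[
\frac d{dt}(F-f)\Big|_{t=0}=\pm e^{\lambda\psi}\big(\lambda^2\spd Y\nu F^{ij}\psi_i\psi_j+O(\lambda)\big).
\]
For large $\lambda$ and small $t>0$ the required strict inequality thus holds in a fixed neighbourhood of $Z$. Elsewhere it persists by continuity.
\end{proof}

If one of the barriers is a solution, Theorems~\ref{T:1} and~\ref{T:3} hold trivially. Otherwise we shrink $\Om$ with the help of Lemma~\ref{L:push}, and so we assume from now on that
\begin{equation}\label{E:strictbar}
F|_{M_1}<f,\qquad F|_{M_2}>f.
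\end{equation}
Choose $t_0>0$ so small that $\mathcal C=\{x\in\bar\Om:\dist(x,M_1)\le t_0\}$ is a collar of $M_1$, disjoint from $M_2$, which is foliated by parallel hypersurfaces $M_1(t)$ with
\begin{equation}\label{E:collar}
F|_{M_1(t)}<f,\qquad0\le t\le t_0.
\end{equation}
Let $\mathcal A=\{x\in\bar\Om:\dist(x,M_1)\ge t_0/2\}$. We take $\rho<t_0/6$ as in Section~\ref{S:3}, and so small that for $x\in\mathcal A$ any two points of $\bar\Om\cap B_\rho(x)$ can be joined by a path in $\bar\Om\cap B_{2\rho}(x)$.

\begin{rem}\label{R:tietze}
We recall a classical fact. Let $B=B_{2\rho}(x)$, $x\in\mathcal A$, and let $D$ be a closed domain whose boundary in $B$ is of class $C^2$ and strictly convex with respect to the outer normal. If two points are joined by a path $c$ in $D\cap B$, then the shortest geodesic between them lies in $D$.

Indeed, by approximation we may assume that $c$ runs in the interior of $D$. The set of $t$ for which the geodesic from $c(0)$ to $c(t)$ lies in the interior is open. It is also closed, because a geodesic in $D$ cannot touch a strictly convex boundary between its endpoints.
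\end{rem}

\begin{definition}
Let $\mathcal D$ be the class of compact, connected domains $D$ with $\mathcal C\subset D\subset\bar\Om$ which have the following properties. The boundary of $D$ is the disjoint union of $M_1$ and a closed, connected, embedded $C^{6,\al}$-hypersurface $M(D)$ which is strictly convex with respect to the outer normal, and
\begin{equation}\label{E:conv}
D\cap B_\rho(x)\quad\text{is convex for every }x\in\mathcal A.
\end{equation}
\end{definition}

The hypersurfaces $M(D)$ are separating, and $\bar\Om\in\mathcal D$ by Remark~\ref{R:tietze}. The next lemma takes the place of the Gaussian coordinate system. In it the normal of a graph points in the direction of increasing $x^0$.

\begin{lem}\label{L:coord}
Let $(D_k)$ be a decreasing sequence in $\mathcal D$. Then there are constants $\theta,\delta>0$, a smooth vector field $\xi$ with compact support, and a smooth, closed, connected hypersurface $\mathcal S_0$, such that the flow of $\xi$ defines coordinates $(x^0,x)\in\R\times\mathcal S_0$ on an open subset of $N$, and for all large $k$ the following holds.
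\begin{enumerate}
\item[(i)] $M(D_k)=\graph u_k$ with $u_k\ge u_{k+1}\ge2\delta$, and the part of $D_k$ covered by the coordinates is $\{x^0\le u_k\}$.
\item[(ii)] Let $u\in C^2(\mathcal S_0)$, $0\le u\le u_k$, have a strictly convex graph. Then $D(u):=D_k\setminus\{x^0>u\}$ satisfies \eqref{E:conv}, $\graph u\subset\mathcal A$, and $\spd\xi\nu\ge\theta$ on $\graph u$. In particular these functions $u$ are uniformly Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
The set $D_\infty=\bigcap D_k$ is compact and connected, contains $\mathcal C$, and satisfies \eqref{E:conv}. A convex set with interior points lies in the closure of its interior. Hence the closure of $\inter D_\infty$ is both open and closed in $D_\infty$, and so it equals $D_\infty$. The compact set $M_\infty=\partial D_\infty\setminus M_1$ has distance at least $t_0$ from $M_1$, and each neighbourhood of it contains $M(D_k)$ for large $k$.

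Cover $M_\infty$ by finitely many balls $B_\rho(x_j)$, $x_j\in M_\infty$, and choose closed balls
\[
E_j\subset B_\rho(x_j)\cap\inter D_\infty
\]
with centres $y_j$. Let $E=\bigcup E_j$. Take smooth functions $\zeta_j\ge0$ with compact support in $B_\rho(x_j)\setminus E$ whose sum is $1$ in a neighbourhood $U$ of $M_\infty$, and define
\begin{equation}
\xi(x)=-\sum_j\zeta_j(x)\exp_x^{-1}y_j.
\end{equation}
This field vanishes on $E$ and near $M_1$, and $U\cap\bar\Om\subset\mathcal A$.

There is $\theta>0$ such that $\exp_x^{-1}E_j$ contains the ball of radius $\theta$ around $\exp_x^{-1}y_j$ whenever $\zeta_j(x)\ne0$. Let $D\supset E$ be any closed $C^1$-domain satisfying \eqref{E:conv}. If $x\in\partial D$ and $\zeta_j(x)\ne0$, then $\spd{\exp_x^{-1}y}\nu\le0$ for all $y\in E_j$. Therefore
\begin{equation}\label{E:out}
\spd\xi\nu\ge\theta\qquad\text{on }\partial D\cap U.
\end{equation}
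For large $k$ this applies to all of $M(D_k)$. Hence a flow line of $\xi$ meets $M(D_k)$ at most once, passing from the inside of $D_k$ to the outside.

Let $\varPhi_t$ be the flow of $\xi$. Choose $\tau>0$ such that $3\tau\sup\abs\xi<\rho$ and $\varPhi_t(M_\infty)\subset U$ for $\abs t\le3\tau$. By \eqref{E:out}, a curve $c:[0,\tau]\to U$ with $c(0)\in M_\infty$ and $\abs{\dot c+\xi}<\theta$ cannot leave $D_k$ for any large $k$. The endpoints of these curves fill a neighbourhood of $\varPhi_{-\tau}(M_\infty)$, so this set lies in $\inter D_\infty$. We can thus fix a large $k_0$ such that $M'=M(D_{k_0})$ satisfies
\[
\varPhi_{-\tau}(M')\subset\inter D_\infty,\qquad\varPhi_t(M')\subset U\quad\text{for }\abs t\le3\tau.
\]
The flow maps $\R\times M'$ diffeomorphically onto an open set. For $k\ge k_0$ each flow line through $M'$ crosses $M(D_k)$ transversally at a time in $(-\tau,0]$. The crossing points form an open and closed subset of $M(D_k)$, hence all of it. Let $\mathcal S_0$ be a smooth hypersurface which is $C^1$-close to $\varPhi_{-2\tau}(M')$. In the flow coordinates based on $\mathcal S_0$ we obtain (i), with
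\[
2\delta:=\tau/2\le u_k\le3\tau,\qquad\{0\le x^0\le u_k\}\subset U.
\]

Let $u$ be as in (ii). Then $\varPhi_{-t}(D(u))\subset D(u)$ for $t\ge0$, and $\varPhi_{-3\tau}(D_k)\subset D(u)$. Two points of $D(u)\cap B_\rho(x)$, $x\in\mathcal A$, are joined by a geodesic in $D_k\cap B_\rho(x)$. Its image under $\varPhi_{-3\tau}$, together with the flow lines of its endpoints, is a path joining them in $D(u)\cap B_{2\rho}(x)$. By Remark~\ref{R:tietze}, $D(u)$ satisfies \eqref{E:conv}. Since $E\subset D(u)$, \eqref{E:out} applies. Finally, $\spd\xi\nu=\abs{d(x^0-u)}^{-1}$, which gives the Lipschitz bound.
\end{proof}

We shall use the degree of Li \cite{li}. It is an integer, defined for a second order fully non-linear operator with $C^{3,\al}$ structure function on a closed manifold $\mathcal S_0$ and a bounded open set $\mathcal O\subset C^{4,\al}(\mathcal S_0)$, provided the operator is uniformly elliptic on $\bar{\mathcal O}$ and has no zero on $\partial\mathcal O$. It is invariant under homotopies of such operators, vanishes if there is no zero in $\mathcal O$, and equals $\pm1$ if there is exactly one zero and the linearization at this zero is invertible.

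In the rest of this section $\tilde F\in(K^*)\cap C^{5,\al}(\varGamma_+)$ denotes a function of degree $1$ which satisfies \eqref{E:div} and $\tilde F\le F$. We write $\tilde F[u]$ for its value on $\graph u$. The particular solution in the following proof is adapted from \cite[Section 2]{cg:general}.

\begin{lem}\label{L:degree}
In the situation of Lemma~\ref{L:coord} let $\bar u\in C^{6,\al}(\mathcal S_0)$, $0<\bar u\le u_k$, and let $\tilde f=\tilde f(x,\nu)$ be positive and of class $C^5$. Suppose that $\tilde F<\tilde f$ on $\mathcal S_0$ and $\tilde F>\tilde f$ on $\graph\bar u$. Then $\tilde F[u]=\tilde f$ has a solution $u\in C^{6,\al}(\mathcal S_0)$ with $0<u<\bar u$.
\end{lem}

\begin{proof}
Choose $0<2\e<\min\bar u$ such that the graphs of $\bar u-t$, $0\le t\le2\e$, are strictly convex. Set $u_0=\bar u-\e$ and
\[
f_0(x^0,x)=\tilde F[u_0](x)\,e^{\lambda(u_0(x)-x^0)}.
\]
For large $\lambda$ we have $\tilde F<f_0$ on $\mathcal S_0$, and at every $x\in\mathcal S_0$
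\begin{equation}\label{E:uniq}
\begin{aligned}
\tilde F[u_0+t]&>\tilde F[u_0]e^{-\lambda t},&&0<t\le\e,\\
\tilde F[u_0-t]&<\tilde F[u_0]e^{\lambda t},&&0<t\le u_0(x).
\end{aligned}
\end{equation}
Indeed, $\log\tilde F[u_0+t]$ is uniformly Lipschitz in $t$ for $\abs t\le\e$, and $\tilde F[u_0-t]$ is bounded in the remaining range. In particular $\tilde F>f_0$ on $\graph\bar u$.

If $0\le u\le\bar u$ solves $\tilde F[u]=f_0$, then by \eqref{E:uniq} the difference $u-u_0$ has neither a positive maximum nor a negative minimum. So $u_0$ is the only solution. The linearization of $\log\tilde F[u]-\log f_0$ at $u_0$ has the form
\[
w\mapsto-A^{ij}w_{ij}+B^iw_i+(c+\lambda)w,
\]
where $(A^{ij})$ is positive definite and the function $c$ does not depend on $\lambda$. It is invertible for large $\lambda$.

Let $f_t=t\tilde f+(1-t)f_0$, $0\le t\le1$, and let $0\le u\le\bar u$ be a $C^{4,\al}$-solution of $\tilde F[u]=f_t$. Its graph cannot touch the strict barriers, so $0<u<\bar u$. Lemma~\ref{L:coord}(ii) bounds the gradient and shows that Theorem~\ref{T:int} applies at every point of the graph. As $\tilde F$ vanishes on $\partial\varGamma_+$, the principal curvatures lie in a fixed compact subset of $\varGamma_+$. Since $\log\tilde F$ is concave, the estimates of Evans--Krylov and Schauder \cite[Chapters 6 and 17]{gt} bound $u$ in $C^{6,\al}$. For large $R$ the operators $\log\tilde F[u]-\log f_t$ therefore have no zeros on the boundary of
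\[
\mathcal O=\{u\in C^{4,\al}(\mathcal S_0):0<u<\bar u,\ \abs u_{4,\al}<R,\ \ka_1>R^{-1}\}.
\]
The degree is $\pm1$ for $t=0$, and hence for $t=1$.
\end{proof}

\begin{thm}\label{T:exist}
Let $D_0\in\mathcal D$ and $\tilde F\ge f$ on $M(D_0)$. Then there is $D\in\mathcal D$, $D\subset D_0$, such that $\tilde F=f$ on $M(D)$.
\end{thm}

\begin{proof}
Let $\mathcal D^+$ consist of the $D\in\mathcal D$ with $\tilde F\ge f$ on $M(D)$, and let $\abs D$ denote the volume. Choose $D_{k+1}\in\mathcal D^+$, $D_{k+1}\subset D_k$, inductively such that
\begin{equation}\label{E:min}
\abs{D_{k+1}}\le\inf\{\abs D:D\in\mathcal D^+,\ D\subset D_k\}+2^{-k}.
\end{equation}
We may assume that no $M(D_k)$ is a solution. Apply Lemma~\ref{L:coord} to this sequence and set
\[
\tilde f=f+\zeta(x^0),
\]
where $\zeta\ge0$ is smooth, vanishes on $[\delta,\infty)$, and satisfies $\zeta(0)>\max_{\mathcal S_0}\tilde F$.

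Let $k$ be large. Lemma~\ref{L:push}, applied to $\tilde F$, provides $\bar u$ with $\delta<\bar u<u_k$ and $\tilde F[\bar u]>f=\tilde f$. By Lemma~\ref{L:degree} there is $w_k$ with $0<w_k<u_k$ and
\[
\tilde F[w_k]=\tilde f\ge f.
\]
The graph of $w_k$ does not meet $\mathcal C$. Otherwise some $M_1(t)$ would touch it from the inside at a point closest to $M_1$, in contradiction to \eqref{E:collar} and $\tilde F\le F$. Together with Lemma~\ref{L:coord}(ii) this shows $D(w_k)\in\mathcal D^+$. By \eqref{E:min},
\[
\abs{D_k\setminus D(w_k)}\le\abs{D_k}-\abs{D_{k+1}}+2^{-k}\to0.
\]
Since $u_k$ and $w_k$ are uniformly Lipschitz, $u_k-w_k\to0$ uniformly. Hence $w_k>\delta$ for large $k$. Then $\tilde f=f$ on $\graph w_k$, and we take $D=D(w_k)$.
\end{proof}

\section{Proof of Theorems~\ref{T:1} and~\ref{T:3}}

We keep the reduction \eqref{E:strictbar} and the notation of Section~\ref{S:4}. Case (i) of Theorem~\ref{T:1} is Theorem~\ref{T:exist} with $\tilde F=F$ and $D_0=\bar\Om$. Case (ii) follows from Theorem~\ref{T:3}, because $\chi$ would attain a maximum on the compact set $\varSigma$ unless $\varSigma$ is empty.

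\begin{proof}[Proof of Theorem~\ref{T:3}]
Let $F^{(k)}$ be the functions of Lemma~\ref{L:approx}. For large $k$ we have $F^{(k)}>f$ on $M_2$. Since $F^{(k)}\le F^{(k+1)}\le F$, repeated application of Theorem~\ref{T:exist} gives a decreasing sequence $D_k\in\mathcal D$ with
\[
F^{(k)}=f\qquad\text{on }M(D_k).
\]
By Lemma~\ref{L:coord}, $M(D_k)=\graph u_k$, these graphs satisfy \eqref{E:trans} uniformly, and the $u_k$ converge uniformly to a Lipschitz function $u$. The hypersurface $M=\graph u$ is separating, and it locally bounds a convex set because $\bigcap D_k$ satisfies \eqref{E:conv}. As $F^{(k)}\to F$ locally uniformly in $\R^n$, the stability of viscosity solutions under uniform convergence shows that $M$ is a convex viscosity solution.

Call a point of $M$ regular if it has a neighbourhood in $N$ in which the principal curvatures of $M(D_k)$ are bounded independently of $k$. Let $\varSigma$ be the closed set of the remaining points. Near a regular point the curvatures lie in a compact subset of $\varGamma_+$, since $F\ge f$ on $M(D_k)$. The interior estimates of Evans--Krylov and Schauder then show that $M$ is a strictly convex $C^{6,\al}$-solution there.

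Suppose that $\chi$ is strictly convex near $x_0\in\varSigma$ and that $\chi|_\varSigma$ has a local maximum at $x_0$. For small $R,\e>0$ the function
\[
\tilde\chi=\chi-\chi(x_0)+\e\big(\tfrac12R^2-\dist(\cdot,x_0)^2\big)
\]
is strictly convex in $\bar B$, where $B=B_R(x_0)$. It is positive at $x_0$ and negative on $\varSigma\cap\partial B$. The compact set $M\cap\partial B\cap\{\tilde\chi\ge0\}$ thus consists of regular points, and so the curvatures of $M(D_k)$ are uniformly bounded on $\partial B\cap\{\tilde\chi\ge0\}$. By Lemma~\ref{L:pog} the point $x_0$ is regular, a contradiction.

It remains to show that $\varSigma$ has measure zero. In local coordinates the Hessians of the $u_k$ are uniformly bounded from above, by convexity and the gradient bound. So $u$ is semiconcave, and by Alexandrov's theorem it has a second order Taylor polynomial $q$ at almost every point $y$. The graph of $q-\e\abs{x-y}^2$ touches $M$ from the inside. Letting $\e\to0$ we find $F[q](y)\ge f>0$. For small $\e>0$ the graph of $q+\e\abs{x-y}^2$ is therefore strictly convex near $y$, and it touches $M$ from the outside. If $\tilde d$ is its signed distance function, positive on the outside, then $e^{\lambda\tilde d}$ is strictly convex near the point of contact for large $\lambda$, and its restriction to $M$ has a local maximum there. Hence this point does not belong to $\varSigma$.
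\end{proof}

\begin{rem}
If the barriers are graphs in a normal Gaussian coordinate system covering $\bar\Om$, then the solution in Theorem~\ref{T:1} is a graph too, as in \cite{cg:general}. To see this we may assume $M\subset\Om$. The $x^0$-lines starting on $M_1$ are geodesics, so by strict convexity they are transversal to $M$ where they first meet it. These first points form a graph which is open and closed in $M$.
\end{rem}

\section{Proof of Theorem~\ref{T:2}}

We construct a closed geodesic which every solution has to enclose, and a family of upper barriers with conical singularities which prevents this. The mechanism is related to the singular solutions in \cite{pog,caff} and to the solutions of the $L_p$-Minkowski problem which pass through the origin \cite{hlyz}.

Write the points of $\R^{n+1}=\R^{n-1}\times\R^2$ as $(y,z\cos\vartheta,z\sin\vartheta)$, $z\ge0$, and put
\[
r=\abs y,\qquad s=\sqrt{r^2+z^2},\qquad\Om=\{1<s<6\}.
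\]
The metric of the unit sphere $S^n$ is $\hat g+(z/s)^2d\vartheta^2$, where $\hat g$ is the round metric of the hemisphere of $S^{n-1}$ formed by the points $(y,z)/s$.

For $0<\e\le\frac12$ choose a smooth function $\varrho(s)$ with $\varrho'>0$ such that $\varrho=e^{\e s}$ for $s\le2$ and $\varrho=s$ for $s\ge3$. Let $0\le\zeta\le1$ be a smooth function of $s$ and $z/s$, independent of $\e$, which vanishes if $s\le\frac54$ or $z/s\le\frac13$, and equals $1$ if $s\ge\frac32$ and $z/s\ge\frac12$. On $N=\R^{n+1}\setminus\{0\}$ define
\begin{equation}
\bar g=ds^2+\varrho^2\hat g+e^{2\psi}d\vartheta^2,
\end{equation}
where
\begin{equation}
\psi=\zeta\psi_0+(1-\zeta)\log\frac{\varrho z}s,\qquad\psi_0=r^2+\tfrac12(z-5)^2.
\end{equation}
Near $\{z=0\}$ this is the metric $ds^2+\varrho^2g_{S^n}$, so $\bar g$ is smooth.

The slices $\{s=\mathrm{const}\}$ have the principal curvatures $\varrho'/\varrho$, with multiplicity $n-1$, and $\partial_s\psi$. On $M_1=\{s=1\}$ all of them equal $\e$. On $M_2=\{s=6\}$ they are independent of $\e$ and positive, because there
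\[
s\,\partial_s\psi_0=2r^2+z(z-5)=72-z^2-5z\ge6.
\]
For $1\le s\le2$ we have $\varrho'/\varrho=\e$ and $\partial_s\psi\le C$. So $F$ tends to zero uniformly on these slices as $\e\to0$.

Since $\omega$ is integrable near $0$, we can define $u$ by
\begin{equation}
u(0)=0,\qquad u'(r)=a\Big(1+\int_0^r\omega\Big),
\end{equation}
where $a>0$ is so small that $u'\le\frac16$ on $[0,6]$. Let
\[
\varPsi=z-5+u(r).
\]
On $\bar\Om\cap\{\varPsi\ge0\}$ we have $z\ge4$, and hence $\bar g=\abs{dy}^2+dz^2+e^{2\psi_0}d\vartheta^2$ near this set. At its points with $r>0$ the level hypersurfaces of $\varPsi$ have the principal curvatures
\[
\frac{2ru'+z-5}{w},\quad\frac{u''}{w^3},\quad\frac{u'}{rw},\ \dots,\ \frac{u'}{rw},\qquad w=\sqrt{1+u'^2},
\]
with respect to $\bar\nabla\varPsi/w$. Here $z-5\ge-u\ge-ru'$ and $w^3\le2$. On these level hypersurfaces we therefore have
\begin{equation}\label{E:level}
F\ge\frac a2F(r,\omega(r),r^{-1},\dots,r^{-1})=\frac a2.
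\end{equation}

Now fix a constant $f$ with
\begin{equation}\label{E:f}
0<f<\min\Big(\frac a2,\ \min_{M_2}F\Big),
\end{equation}
and then $\e$ such that $F<f$ on all slices with $1\le s\le2$. The $M_i$ are strictly convex, strict barriers.

Suppose that $M\subset\bar\Om$ is a separating $C^2$-solution. It bounds a compact domain $D\subset\R^{n+1}$ containing the origin. Comparing $M$ with a slice at a maximum point of $s|_M$, we see that it has a positive principal curvature with respect to the outer normal of $D$. So this is the normal $\nu$ for which $M$ is strictly convex. At a minimum point of $s|_M$ a slice touches $M$ from the inside, and thus satisfies $F\ge f$ there. It follows that $\{s\le2\}\subset\inter D$.

Consider the circles $c_t=\{r=0,\ z=t\}$, $t\ge2$. The curvature vector of $c_t$ is
\[
-\bar\nabla\psi_0=(5-t)\,\partial_s.
\]
Let $t>2$ be the first value for which $c_t$ meets $M$. At a point of contact $\spd{\partial_s}\nu\ge0$. On the other hand, $c_t$ lies in $D$ and $M$ is strictly convex, so that $(5-t)\spd{\partial_s}\nu<0$. Hence $t>5$, and
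\[
\max_M\varPsi>0.
\]
Let the maximum be attained at $x_0$. We distinguish two cases.

\case1 Suppose that $r(x_0)=0$. Taking one-sided derivatives along curves in $M$, we obtain
\[
dz(e)+a\abs{dy(e)}\le0\qquad\text{for all }e\in T_{x_0}M.
\]
Applied to $\pm e$, this gives $dy=0$ and $dz=0$ on $T_{x_0}M$. That is impossible, since $n\ge2$.

\case2 Suppose that $r(x_0)>0$. Then $M$ touches a level hypersurface of $\varPsi$ from the inside, and the normals agree because both hypersurfaces are strictly convex. By \eqref{E:level}, $F|_M\ge a/2$ at $x_0$, which contradicts \eqref{E:f}.

\medskip
Thus there is no separating solution, and Theorem~\ref{T:2} is proved.\qed

\begin{thebibliography}{99}

\bibitem{alex} A.~D. Alexandrov, \emph{Smoothness of the convex surface of bounded Gaussian curvature}, C. R. (Doklady) Acad. Sci. URSS \textbf{36} (1942), 195--199.

\bibitem{caff} L.~A. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations \textbf{18} (1993), 1213--1217.

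\bibitem{cg96} C.~Gerhardt, \emph{Closed Weingarten hypersurfaces in Riemannian manifolds}, J. Differential Geom. \textbf{43} (1996), 612--641.

\bibitem{cg97} C.~Gerhardt, \emph{Hypersurfaces of prescribed Weingarten curvature}, Math. Z. \textbf{224} (1997), 167--194.

\bibitem{cg:lorentz} C.~Gerhardt, \emph{Hypersurfaces of prescribed curvature in Lorentzian manifolds}, Indiana Univ. Math. J. \textbf{49} (2000), 1125--1153, arXiv:math/0409457.

\bibitem{cg:cp} C.~Gerhardt, \emph{Curvature Problems}, Series in Geometry and Topology, vol.~39, International Press, Somerville, MA, 2006.

\bibitem{cg:general} C.~Gerhardt, \emph{A general existence proof for non-linear elliptic equations in semi-Riemannian spaces}, 2007, arXiv:0709.3123.

\bibitem{cg:estimates} C.~Gerhardt, \emph{Curvature estimates for Weingarten hypersurfaces in Riemannian manifolds}, Adv. Calc. Var. \textbf{1} (2008), 123--132.

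\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{gq} P.~Guan and G.~Qiu, \emph{Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations}, Duke Math. J. \textbf{168} (2019), 1641--1663.

\bibitem{grw} P.~Guan, C.~Ren, and Z.~Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. \textbf{68} (2015), 1287--1325.

\bibitem{heinz} E.~Heinz, \emph{On elliptic Monge--Amp\`ere equations and Weyl's embedding problem}, J. Analyse Math. \textbf{7} (1959), 1--52.

\bibitem{hlyz} D.~Hug, E.~Lutwak, D.~Yang, and G.~Zhang, \emph{On the $L_p$ Minkowski problem for polytopes}, Discrete Comput. Geom. \textbf{33} (2005), 699--715.

\bibitem{labourie} F.~Labourie, \emph{Immersions isom\'etriques elliptiques et courbes pseudo-holomorphes}, J. Differential Geom. \textbf{30} (1989), 395--424.

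\bibitem{li} Y.~Y. Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations \textbf{14} (1989), 1541--1578.

\bibitem{lu} S.~Lu, \emph{Interior $C^2$ estimate for Hessian quotient equation in general dimension}, arXiv:2401.12229.

\bibitem{pog} A.~V. Pogorelov, \emph{The Minkowski Multidimensional Problem}, Winston, Washington, DC, 1978.

\bibitem{sy} R.~Shankar and Y.~Yuan, \emph{Hessian estimates for the sigma-2 equation in dimension four}, Ann. of Math. (2) \textbf{201} (2025), 489--513.

\bibitem{smith} G.~Smith, \emph{The Plateau problem for convex curvature functions}, arXiv:1008.3545.

\bibitem{wang} B.~Wang, \emph{Interior curvature estimates for convex solutions of a prescribed curvature quotient equation}, 2026, arXiv:2608.20188.

\bibitem{yan} J.~Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\ge n/2$}, 2026, arXiv:2608.25665.

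\end{thebibliography}

\end{document}
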